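\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{openprob}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\powset}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\spec}{\operatorname{Sp}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bv}[1]{[\![ #1 ]\!]}
\newcommand{\res}{{\upharpoonright}}

\title[The failure of Cohen, random and Hechler absoluteness]{The failure
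  of Cohen, random and Hechler absoluteness in Zermelo-Fraenkel set
  theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the first order theory of any model of Zermelo-Fraenkel
  set theory can be changed by adding Cohen reals, and likewise by a
  random algebra or by an iteration of Hechler forcing. This refutes
  three absoluteness principles whose consistency was left open by
  Ikegami and Schlicht. We also show, still without choice, that any
  set of ordinals can be made definable without parameters by a forcing
  that preserves cardinals.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Forcing is the usual way to change the truth value of a sentence of set
theory. The oldest example is the forcing $\CC^\kappa$ that adds
$\kappa$ many Cohen reals. Under the axiom of choice it is easy to see
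that the theory of the resulting model depends on $\kappa$. If
$\kappa^{\aleph_0} = \kappa$, then there are only $\kappa$ nice names
for reals, and so the extension satisfies $2^{\aleph_0} = \kappa$. The
hypothesis passes from $\kappa$ to $\kappa^+$, and so we can give the
following sentence either truth value.
\begin{equation*}
  2^{\aleph_0} = \aleph_\alpha \text{ for some even ordinal } \alpha
\end{equation*}
Choice is used twice here: to count the names, and to find a suitable
$\kappa$.

Ikegami and Schlicht \cite{IS} investigated how much of this survives
in $\zf$. For a class of forcings $\mathcal{C}$ they consider the
principle $\mathsf{A}_{\mathcal{C}}$, which says that no forcing in
$\mathcal{C}$ changes the theory of the universe. By a theorem of
Woodin, many Cohen reals and many random reals always give different
theories \cite[Theorem 1.3]{IS}, so the principle fails for any class
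that contains both kinds of forcing. This leaves the classes where the
kind of forcing is fixed and only the number of reals varies. They study
three: the class $\CC^*$ of finite support products of Cohen forcing,
the class $\RR_*$ of random algebras, and the class $\HH^{(*)}$ of
finite support iterations of Hechler forcing.

Together with Woodin, they showed that each of the three principles
implies that all infinite cardinals have countable cofinality
\cite[Theorem 1.4]{IS}. This is not a contradiction, since Gitik
\cite{Git80} built a model of $\zf$ with exactly this
property.\footnote{Gitik used a proper class of strongly compact
  cardinals. Goldberg and Sargsyan \cite{GS26} have since obtained the
  consistency of the statement from a Woodin limit of Woodin cardinals.}
Ikegami and Schlicht verified that the principles fail in Gitik's
particular model \cite[Theorem 1.6]{IS}, and left open whether any of
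them is consistent with $\zf$.

A lack of regular cardinals is also an obstacle in a quite different
subject, the construction of free algebras for infinitary equational
theories. Swan \cite{Swa20} overcame it for a class of higher inductive
types, building on Jech's work on hereditarily countable sets
\cite{Jec82}. For countable arities the idea is as follows. We cannot
choose an enumeration of each set in a family of countable sets.
However, a countable set of \emph{ordinals} comes with its increasing
enumeration, whose length is less than $\omega_1$. Using this $n$ times
over gives a canonical function on $\omega_1^n$ that describes the $n$th
level of a well founded tree. The tree is thereby described by
$\omega_1$ many ordinals, whether or not $\omega_1$ is regular.

In this paper we use that idea to count names, and show that all three
principles are refutable in $\zf$. In fact there is a definition of an
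ordinal $\rho$, without parameters, such that each of the three classes
can force $\rho$ to take any sufficiently large value (theorem
\ref{thm:main}). We first code each Boolean value of a forcing of length
$\kappa$ by a function $\omega_1 \to \kappa$. We then show that the
extension can define a bound on the lengths of the injective sequences of
such functions in the ground model, although it has many more of them
itself.

We give two further applications of this bound. The first is a choice
free replacement for McAloon's coding \cite{McA71}: every set of
ordinals is definable without parameters in an extension with the same
cardinals, and every set is so definable in some forcing extension. The
second concerns the modal logic of forcing of Hamkins and L\"owe
\cite{HL08}. Woodin's theorem provides one ``switch'' over an arbitrary
model of $\zf$. We provide infinitely many independent ones, and apply
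them to a question of Duncan \cite{Dun26} about models where choice
cannot be forced.

A single use of increasing enumerations already appears in the proofs of
cardinal preservation by Karagila and Schweber \cite{KS22} and by
Ikegami and Schlicht, and we rely on the preservation theorems of the
latter. Reading sentences off an ordinal valued invariant is the ``long
ratchet'' method of Hamkins, Leibman and L\"owe \cite{HLL15}. Other
borrowed arguments are credited where they occur.

\section{Absoluteness principles}
\label{sec:principles}

We work in $\zf$ except where $\zfc$ is mentioned explicitly. A
\emph{cardinal} is an initial ordinal, a \emph{real} is a subset of
$\omega$, and a set is \emph{countable} if it injects into $\omega$. We
write $X^Y$ for the set of functions from $Y$ to $X$. A \emph{forcing}
is a preordered set $P$ with a top element. We write $\BB(P)$ for its
complete Boolean algebra of regular open sets, and do not distinguish a
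condition from its image there. As usual, statements about generic
extensions $V[G]$ abbreviate statements about what is forced.

\begin{defn}
  Given a class of forcings $\mathcal{C}$, the principle
  $\mathsf{A}_{\mathcal{C}}$ is the scheme asserting, for each sentence
  $\varphi$, that for all $P \in \mathcal{C}$ we have $\varphi$ if and
  only if $P \Vdash \varphi$.
\end{defn}

\begin{defn}
  A \emph{linking function} for a forcing $Q$ is a map
  $\ell \colon Q \to \omega$ such that any two conditions with the same
  value are compatible. A \emph{uniform $\sigma$-linked iteration} of
  length $\kappa$ is a finite support iteration
  $(P_\alpha)_{\alpha \leq \kappa}$ with iterands
  $(\dot Q_\alpha)_{\alpha < \kappa}$, together with a sequence of names
  $(\dot\ell_\alpha)_{\alpha < \kappa}$ such that $P_\alpha$ forces
  $\dot\ell_\alpha$ to be a linking function for $\dot Q_\alpha$.
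\end{defn}

In the following examples $\kappa$ is an infinite cardinal.

\begin{example}
  The forcing $\CC^\kappa$ consists of the finite partial functions from
  $\kappa \times \omega$ to $2$. It embeds densely in the finite support
  iteration of Cohen forcing of length $\kappa$, which is a uniform
  $\sigma$-linked iteration.
\end{example}

\begin{example}
  A Hechler condition is a pair $(t, f)$ with $f \in \omega^\omega$ and
  $t$ a finite initial segment of $f$. We have $(t', f') \leq (t, f)$
  when $t'$ extends $t$ and $f' \geq f$ pointwise. Sending $(t, f)$ to a
  numerical code for $t$ is a linking function. Hence the finite support
  iteration $\HH^{(\kappa)}$ is a uniform $\sigma$-linked iteration.
\end{example}

\begin{example}
  \label{ex:random}
  The random algebra $\RR_\kappa$ consists of the countable Borel codes
  for subsets of $2^\kappa$, modulo measure zero, and we force with its
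  non zero elements. It is a complete Boolean algebra
  \cite[Theorem 1.2]{IS}. The product measure induces a strictly
  positive measure $m$ on it, and the finite Boolean combinations of the
  $\kappa$ generators are dense for the metric
  $m(a \mathbin{\triangle} b)$.\footnote{A single code is essentially a
    set of ordinals, so approximations to it can be found in an inner
    model of $\zfc$ that contains it.}
\end{example}

Each of these three forcings adds a sequence of $\kappa$ distinct reals.
For $\RR_\kappa$ we see this by indexing the generators by
$\kappa \times \omega$.

We will use the chain condition of \cite[Section 3.1]{IS}, which we
state in terms of the Boolean completion.

\begin{defn}
  A forcing $P$ is \emph{narrow} if the following holds for every
  ordinal $\lambda$ and every family
  $(b_{n, \xi})_{n < \omega, \xi < \lambda}$ in $\BB(P)$. If
  $b_{n, \xi} \wedge b_{n, \eta} = 0$ whenever $\xi \neq \eta$, then
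  $\{ \xi \;|\; b_{n, \xi} \neq 0 \text{ for some } n \}$ is countable.
\end{defn}

In particular, for narrow $P$, an ordinal indexed sequence of pairwise
disjoint elements of $\BB(P)$ has only countably many non zero terms.

\section{Some background propositions}
\label{sec:background}

We collect here the known facts that we will need.

\begin{prop}
  \label{prop:basic}
  \leavevmode
  \begin{enumerate}
  \item For each set $X$ there is a least ordinal $\aleph(X)$ that does
    not inject into $X$.
  \item If $\kappa$ is an infinite cardinal, then each of
    $\kappa \times \kappa$, $\kappa^{<\omega}$ and
    $(\kappa + 1)^{<\omega}$ is in bijection with $\kappa$.
  \item Each set of ordinals $S$ has a unique increasing enumeration
    $e_S \colon \otp(S) \to S$ by an ordinal. It injects into an
    infinite cardinal $\kappa$ if and only if $\otp(S) < \kappa^+$.
  \end{enumerate}
\end{prop}

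\begin{prop}[{\cite[Theorem 1.1 and Section 3]{IS}}]
  \label{prop:narrow}
  Narrow forcings preserve all cardinals and cofinalities. The following
  forcings are narrow.
  \begin{enumerate}
  \item Uniform $\sigma$-linked iterations.
  \item Random algebras.
  \item Well orderable forcings in which every antichain is countable.
  \end{enumerate}
\end{prop}

For a set of ordinals $A$ the inner model $L[A]$ satisfies $\zfc$. The
next proposition lets us use this in sections \ref{sec:definable} and
\ref{sec:modal}.

\begin{prop}
  \label{prop:capture}
  Let $A_0$ be a set of ordinals, $P \in L[A_0]$ a forcing, and $G$ a
  $P$-generic filter over $V$. Suppose $z \in V[G]$ is a set of ordinals
  or an ordinal indexed sequence of reals. Then there is a set of
  ordinals $A \in V$ such that $A_0 \in L[A]$, $G$ is generic over
  $L[A]$, and $z \in L[A][G]$.
\end{prop}

\begin{proof}
  In either case we can view $z$ as a subset of some $Z \in L$. Fix a
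  name $\dot z$ for it, and let
  $R := \{ (p, y) \in P \times Z \;|\; p \Vdash y \in \dot z \}$. A
  bijection in $L[A_0]$ between $P \times Z$ and an ordinal turns $R$
  into a set of ordinals. Let $A$ code this set together with $A_0$.
  Then $G$ is generic over $L[A] \subseteq V$, and $z$ is the set of $y$
  such that $(p, y) \in R$ for some $p \in G$.
\end{proof}

\section{Sparse sequences}
\label{sec:sparse}

Adding reals can make $\aleph(\kappa^{\omega_1})$ as large as we like.
However, the long sequences that are obtained in this way have many terms
with their images inside a single small set. By excluding such sequences
we get a quantity that narrow forcing does not change.\footnote{Under
  choice it is well known that ccc forcing preserves covering numbers.
  We take the word ``sparse'' from a similar notion used in that setting
  by Kojman, Milovich and Spadaro \cite{KMS14}.}

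\begin{defn}
  Let $\kappa$ be an uncountable cardinal. A sequence
  $(f_\beta)_{\beta < \lambda}$ in $\kappa^{\omega_1}$ is
  \emph{$\kappa$-sparse} if for every $g \in \kappa^{\omega_1}$ the set
  \begin{equation*}
    \{ \beta < \lambda \;|\; \im(f_\beta) \subseteq \im(g) \}
  \end{equation*}
  has order type less than $\kappa^+$.
\end{defn}

\begin{lemma}
  \label{lem:sexists}
  For each uncountable cardinal $\kappa$ there is a cardinal
  $s(\kappa) > \kappa$ such that a $\kappa$-sparse sequence of length
  $\lambda$ exists if and only if $\lambda < s(\kappa)$.
\end{lemma}

\begin{proof}
  If $(f_\beta)_{\beta < \lambda}$ is $\kappa$-sparse, then the map
  \begin{equation*}
    \beta \mapsto
    (f_\beta, \otp \{ \beta' < \beta \;|\; f_{\beta'} = f_\beta \})
  \end{equation*}
  is an injection from $\lambda$ to $\kappa^{\omega_1} \times \kappa^+$.
  So there is a least ordinal $s(\kappa)$ that is not the length of a
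  $\kappa$-sparse sequence. Having order type less than $\kappa^+$ is the
  same as injecting into $\kappa$, and so reindexing a $\kappa$-sparse
  sequence along an injection gives another one. Hence the possible
  lengths are exactly the ordinals below $s(\kappa)$, and $s(\kappa)$ is
  a cardinal. Finally, any sequence of length $\kappa$ is
  $\kappa$-sparse.
\end{proof}

For the rest of the paper $\theta$ denotes
$\aleph(\omega_1^{\omega_1})$, always computed in the ground model.

\begin{lemma}
  \label{lem:sbound}
  If $\kappa \geq \theta$ is a cardinal, then $s(\kappa)$ does not
  inject into $\kappa^{\omega_1}$.
\end{lemma}

\begin{proof}
  We show that any injective sequence $(f_\beta)_{\beta < \lambda}$ in
  $\kappa^{\omega_1}$ is $\kappa$-sparse. Fix $g$, and let $Z$ be the
  set of $\beta$ with $\im(f_\beta) \subseteq \im(g)$. For $\beta \in Z$
  define $h_\beta \colon \omega_1 \to \omega_1$ by taking $h_\beta(i)$
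  to be the least $j$ with $g(j) = f_\beta(i)$. Since
  $f_\beta = g \circ h_\beta$, the functions $h_\beta$ are distinct.
  Hence $\otp(Z) < \theta \leq \kappa$.
\end{proof}

\begin{lemma}
  \label{lem:cover}
  Let $V[G]$ be an extension by a narrow forcing, $\kappa$ an
  uncountable cardinal, and $(f_\beta)_{\beta < \lambda} \in V[G]$ a
  sequence of functions $\omega_1 \to \kappa$. Then $V$ contains a
  sequence $(f'_\beta)_{\beta < \lambda}$ of functions
  $\omega_1 \to \kappa$ such that
  $\im(f_\beta) \subseteq \im(f'_\beta)$ for all $\beta$.
\end{lemma}

\begin{proof}
  Fix a name $\dot f$ for the whole sequence, and $p \in G$ forcing it
  to be a $\lambda$-sequence of functions $\omega_1 \to \kappa$. We work
  in $V$. For $\beta < \lambda$ and $i < \omega_1$ put
  \begin{equation*}
    S(\beta, i) := \{ \xi < \kappa \;|\;
    p \wedge \bv{\dot f_\beta(i) = \xi} \neq 0 \}.
  \end{equation*}
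  The Boolean values here are pairwise disjoint, so $S(\beta, i)$ is
  countable and its order type is less than $\omega_1$. Consider the
  function $\omega_1 \times \omega_1 \to \kappa$ that sends $(i, j)$ to
  $e_{S(\beta, i)}(j)$ when this is defined, and to $0$ otherwise. Let
  $f'_\beta$ be its composite with one fixed bijection
  $\omega_1 \to \omega_1 \times \omega_1$. Then
  $f_\beta(i) \in S(\beta, i) \subseteq \im(f'_\beta)$ for all $i$.
\end{proof}

\begin{defn}
  We define a strictly increasing sequence of cardinals by recursion on
  the ordinals, where $\delta$ ranges over limit ordinals.
  \begin{align*}
    c_0 &:= \omega_1 &
    c_{\alpha + 1} &:= s(c_\alpha) &
    c_\delta &:= \sup_{\alpha < \delta} c_\alpha
  \end{align*}
\end{defn}

The definition has no parameters, and $c_\alpha \geq \alpha$ for all
$\alpha$.

\begin{thm}
  \label{thm:invariant}
  If $V[G]$ is an extension by a narrow forcing, then $V$ and $V[G]$
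  compute the same cardinal $c_\alpha$ for every $\alpha$.
\end{thm}

\begin{proof}
  The two models have the same cardinals, so it is enough to show that
  they agree on the possible lengths of $\kappa$-sparse sequences.

  Suppose first that $(f_\beta)_{\beta < \lambda}$ is $\kappa$-sparse in
  $V$, and let $g \colon \omega_1 \to \kappa$ belong to $V[G]$. By lemma
  \ref{lem:cover} there is $g' \in V$ with $\im(g) \subseteq \im(g')$.
  Then
  \begin{equation*}
    \{ \beta \;|\; \im(f_\beta) \subseteq \im(g) \} \subseteq
    \{ \beta \;|\; \im(f_\beta) \subseteq \im(g') \},
  \end{equation*}
  and the right hand side has order type less than $\kappa^+$. So the
  sequence is still $\kappa$-sparse in $V[G]$.

  Conversely, suppose that $(f_\beta)_{\beta < \lambda}$ is
  $\kappa$-sparse in $V[G]$, and take
  $(f'_\beta)_{\beta < \lambda} \in V$ as in lemma \ref{lem:cover}. For
  any $g \colon \omega_1 \to \kappa$ in $V$ we have
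  \begin{equation*}
    \{ \beta \;|\; \im(f'_\beta) \subseteq \im(g) \} \subseteq
    \{ \beta \;|\; \im(f_\beta) \subseteq \im(g) \}.
  \end{equation*}
  Again the right hand side has order type less than $\kappa^+$, and so
  $(f'_\beta)_{\beta < \lambda}$ is $\kappa$-sparse in $V$.
\end{proof}

\section{The refutation of the absoluteness principles}
\label{sec:proof}

We now count Boolean values. The main case is that of an iteration,
where the conditions themselves contain names and we are unable to choose
maximal antichains. We will instead unfold each Boolean value into a
countably branching well founded tree, and describe the tree level by
level as in \cite[Section 5]{Swa20}.

Fix an uncountable cardinal $\kappa$ and a uniform $\sigma$-linked
iteration of length $\kappa$. Write $B$ for $\BB(P_\kappa)$. For
$\alpha \leq \kappa$, write $B_\alpha$ for the set of joins in $B$ of
subsets of $P_\alpha$. If $p \in P_\kappa$, then every extension of
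$p \res \alpha$ in $P_\alpha$ is compatible with $p$. It follows that
$B_\alpha$ is closed under complements, and so is a complete subalgebra
of $B$. We have $B_0 = \{0, 1\}$ and $B_\kappa = B$.

\begin{defn}
  The \emph{rank} of a non zero $b \in B$ is the least $\alpha$ with
  $b \in B_\alpha$. We define the \emph{components} $b_\xi$ of $b$ by
  cases on the rank. If $\rk(b) = 0$, there are none.

  If $\rk(b) = \alpha + 1$, there is a component for each $n < \omega$,
  defined as follows, where $(p, \dot q)$ ranges over
  $P_{\alpha + 1} = P_\alpha * \dot Q_\alpha$.
  \begin{equation*}
    b_n := \bigvee \{ p \in P_\alpha \;|\; (p, \dot q) \leq b
    \text{ and } p \Vdash \dot\ell_\alpha(\dot q) = n
    \text{ for some } \dot q \}
  \end{equation*}

  If $\rk(b)$ is a limit ordinal $\delta$, there is a component for each
  $\xi < \delta$. We put
  $b^{(\xi)} := \bigvee \{ p \in P_\xi \;|\; p \leq b \}$ and
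  \begin{equation*}
    b_\xi := b^{(\xi)} \wedge \neg \bigvee_{\eta < \xi} b^{(\eta)}.
  \end{equation*}

  In all cases $S(b) \subseteq \kappa$ is the set of indices of the non
  zero components.
\end{defn}

The successor case of the next lemma is a Boolean valued form of the
classical proof that a $\sigma$-linked Boolean algebra has size at most
continuum.

\begin{lemma}
  \label{lem:components}
  Let $b$ and $b'$ be non zero elements of $B$.
  \begin{enumerate}
  \item \label{item:small} $S(b)$ is countable, and
    $\rk(b_\xi) < \rk(b)$ for all $\xi \in S(b)$.
  \item \label{item:ext} If $b$ and $b'$ have the same rank and the same
    sequence of components, then $b = b'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both parts are clear for rank $0$, since then $b = 1$.

  Suppose that $\rk(b)$ is a limit ordinal $\delta$. We have
  $b_\xi \in B_\xi$, and the components are pairwise disjoint. Since
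  $P_\kappa$ is narrow, this gives (\ref{item:small}). Supports are
  finite, so each condition in $P_\delta$ belongs to some $P_\xi$ with
  $\xi < \delta$. Therefore
  $b = \bigvee_{\xi < \delta} b^{(\xi)} = \bigvee_{\xi < \delta} b_\xi$,
  which gives (\ref{item:ext}).

  Suppose that $\rk(b) = \alpha + 1$. Then $S(b) \subseteq \omega$ and
  $b_n \in B_\alpha$, giving (\ref{item:small}). For (\ref{item:ext}),
  let $b' \neq b$ have the same rank, and say $b \nleq b'$. There is a
  condition $(p, \dot q) \leq b \wedge \neg b'$ in $P_{\alpha + 1}$, and
  by extending $p$ we may assume
  $p \Vdash \dot\ell_\alpha(\dot q) = n$ for some $n$. Thus
  $p \leq b_n$. If $b_n = b'_n$, then $p$ is compatible with some $p'$
  for which there is $\dot q'$ with $(p', \dot q') \leq b'$ and
  $p' \Vdash \dot\ell_\alpha(\dot q') = n$. A common extension of $p$
  and $p'$ forces $\dot q$ and $\dot q'$ to be compatible. So
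  $(p, \dot q)$ and $(p', \dot q')$ are compatible, although one lies
  below $\neg b'$ and the other below $b'$. Hence $b_n \neq b'_n$.
\end{proof}

\begin{lemma}
  \label{lem:code}
  There is an injection from $B$ to $\kappa^{\omega_1}$.
\end{lemma}

\begin{proof}
  For all non zero $b \in B$ simultaneously, we define functions
  \begin{equation*}
    F_{b, n} \colon \omega_1^n \to (\kappa + 1)^{<\omega}
  \end{equation*}
  by recursion on $n < \omega$. The single value of $F_{b, 0}$ is the
  one term sequence $\langle \rk(b) \rangle$. For $i < \omega_1$ and
  $\vec\jmath \in \omega_1^n$ we put
  \begin{equation*}
    F_{b, n + 1}(i, \vec\jmath\,) :=
    \begin{cases}
      \langle \xi \rangle^\frown F_{b_\xi, n}(\vec\jmath\,) &
      \text{if } i < \otp(S(b)) \text{ and } \xi = e_{S(b)}(i) \\
      \langle \rangle & \text{if } i \geq \otp(S(b)).
    \end{cases}
  \end{equation*}
  Since $S(b)$ is countable, its order type is less than $\omega_1$. So
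  every $\xi \in S(b)$ arises from some $i$.

  We claim that if $F_{b, n} = F_{b', n}$ for all $n$, then $b = b'$. We
  argue by induction on $\rk(b)$. From $n = 0$ we get
  $\rk(b) = \rk(b')$. The set $S(b)$ consists of the first terms of the
  non empty values of $F_{b, 1}$, and so $S(b) = S(b')$. Now let
  $\xi = e_{S(b)}(i)$. Fixing the first argument to be $i$ in
  $F_{b, n + 1} = F_{b', n + 1}$ shows that
  $F_{b_\xi, n} = F_{b'_\xi, n}$ for all $n$. As $\rk(b_\xi) < \rk(b)$,
  the inductive hypothesis gives $b_\xi = b'_\xi$. The remaining
  components are zero on both sides, and so $b = b'$ by lemma
  \ref{lem:components}.

  Hence $b \mapsto \bigcup_n F_{b, n}$ is an injection from
  $B \setminus \{0\}$ to the set of functions
  $\omega_1^{<\omega} \to (\kappa + 1)^{<\omega}$. We extend it by
  sending $0$ to the function with constant value $\langle \rangle$,
  which has not been used. By proposition \ref{prop:basic} this set of
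  functions is in bijection with $\kappa^{\omega_1}$.
\end{proof}

\begin{lemma}
  \label{lem:coderandom}
  There is an injection from $\RR_\kappa$ to $\kappa^{\omega_1}$.
\end{lemma}

\begin{proof}
  Enumerate the finite Boolean combinations of generators as
  $(a_\xi)_{\xi < \kappa}$. Send $b$ to the sequence whose $n$th term is
  the least $\xi$ with $m(b \mathbin{\triangle} a_\xi) < 2^{-n}$. If $b$
  and $b'$ give the same sequence, then
  $m(b \mathbin{\triangle} b') = 0$ and so $b = b'$. This is an
  injection into $\kappa^\omega$, which injects into $\kappa^{\omega_1}$.
\end{proof}

\begin{defn}
  We write $\rho$ for the least ordinal $\alpha$ such that
  $c_{\alpha + 1}$ does not inject into $\powset(\omega)$.
\end{defn}

\begin{thm}
  \label{thm:main}
  Let $\alpha \geq \theta$ and $\kappa = c_\alpha$. Then each of
  $\CC^\kappa$, $\RR_\kappa$ and $\HH^{(\kappa)}$ forces $\rho = \alpha$.
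  So does every uniform $\sigma$-linked iteration of length $\kappa$
  which forces that $\kappa$ injects into $\powset(\omega)$.
\end{thm}

\begin{proof}
  Let $P$ be any of these forcings. It is narrow, so by theorem
  \ref{thm:invariant} the cardinals $c_\beta$ keep their meaning in the
  extension. There $c_\alpha$ injects into $\powset(\omega)$, and hence
  so does $c_{\beta + 1}$ for each $\beta < \alpha$. Thus
  $P \Vdash \rho \geq \alpha$.

  Suppose some condition forces that $\dot x$ is a sequence of distinct
  reals of length $c_{\alpha + 1} = s(\kappa)$. In the ground model
  consider the map
  \begin{equation*}
    \beta \mapsto \bigl( \bv{n \in \dot x_\beta} \bigr)_{n < \omega}
  \end{equation*}
  from $s(\kappa)$ to $\BB(P)^\omega$. It is injective, since if $\beta$
  and $\beta'$ have the same image, then the condition forces
  $\dot x_\beta = \dot x_{\beta'}$. By lemma \ref{lem:code} or lemma
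  \ref{lem:coderandom}, $\BB(P)^\omega$ injects into
  $(\kappa^{\omega_1})^\omega$, and so into $\kappa^{\omega_1}$. This
  contradicts lemma \ref{lem:sbound}, because
  $\kappa \geq \alpha \geq \theta$. Thus $P \Vdash \rho \leq \alpha$.
\end{proof}

\begin{cor}
  \label{cor:refute}
  Each of $\mathsf{A}_{\CC^*}$, $\mathsf{A}_{\RR_*}$ and
  $\mathsf{A}_{\HH^{(*)}}$ is inconsistent with $\zf$. Moreover, in none
  of the three classes is the theory of the extension eventually
  independent of $\kappa$.
\end{cor}

\begin{proof}
  In each class, the sentence ``$\rho$ is even'' is forced for
  unboundedly many $\kappa$, and so is its negation.
\end{proof}

\section{Making a given set definable}
\label{sec:definable}

Theorem \ref{thm:main} makes a single ordinal definable. To code a set
of ordinals we need a property that can hold at $c_{\alpha + 1}$ without
holding at all smaller cardinals. We will use the sizes of \emph{mad
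  families}, that is, maximal families of infinite reals with pairwise
finite intersections. The forcing below is due to Hechler \cite{Hec72}.

\begin{defn}
  Let $\vec\kappa = (\kappa_j)_{j \in J}$ be a family of uncountable
  cardinals indexed by a set of ordinals. We call the sets
  $I_j := \{j\} \times \kappa_j$ \emph{blocks}, and their elements
  \emph{coordinates}.

  A condition in $\MM(\vec\kappa)$ consists of a finite set of
  coordinates $F_p$, a \emph{height} $n_p < \omega$, and a function
  $p \colon F_p \times n_p \to 2$. We say $q \leq p$ if
  $F_p \subseteq F_q$, $n_p \leq n_q$, $p \subseteq q$, and whenever
  $n_p \leq k < n_q$, each block contains at most one $i \in F_p$ with
  $q(i, k) = 1$.

  Given a generic filter $G$, we write $a_i$ for the set of $k$ such
  that $p(i, k) = 1$ for some $p \in G$.
\end{defn}

The first two parts of the next lemma are Hechler's, and the third is an
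argument of Blass \cite{Bla93}. We give the proof since we cannot assume
the generalised continuum hypothesis, as Blass does.

\begin{lemma}
  \label{lem:mad}
  The following are provable in $\zfc$.
  \begin{enumerate}
  \item \label{item:ccc} Every antichain in $\MM(\vec\kappa)$ is
    countable.
  \item \label{item:mad} For each $j \in J$, it is forced that
    $(a_i)_{i \in I_j}$ enumerates a mad family without repetition.
  \item \label{item:gap} Let $\mu$ and $\lambda$ be infinite cardinals
    with $|J| \leq \mu$ and $\mu^{\aleph_0} < \lambda$, and suppose no
    $j$ satisfies $\mu < \kappa_j \leq \lambda$. Then it is forced that
    there is no mad family of cardinality $\lambda$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Two conditions of the same height that agree on their common
  coordinates are compatible, so (\ref{item:ccc}) follows from the
  $\Delta$-system lemma. In particular, a nice name for a real mentions
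  only countably many coordinates. For a set of coordinates $D$, we write
  $q \res D$ for the condition of the same height as $q$ that is obtained
  by deleting the coordinates outside $D$.

  For (\ref{item:mad}), it is clear by density that the $a_i$ with
  $i \in I_j$ are infinite and have pairwise finite intersections.
  Suppose $p$ forces that the nice name $\dot x$ is infinite and has
  finite intersection with each of them. Let $D$ be a countable set
  containing $F_p$ and the coordinates mentioned in $\dot x$, and pick
  $i^* \in I_j \setminus D$. Take $q \leq p$ and $k_0$ such that
  $i^* \in F_q$ and $q \Vdash \dot x \cap \dot a_{i^*} \subseteq k_0$.
  Put $F := F_q \cap D \cap I_j$. Since $q \res D \leq p$, this condition
  forces $\dot x \setminus \bigcup_{i \in F} \dot a_i$ to be infinite.
  Hence there are $k \geq \max(k_0, n_q)$ and $r \leq q \res D$ of height
  greater than $k$, such that $r(i, k) = 0$ for all $i \in F$ and $r$
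  extends a condition $u$ with $(\check k, u) \in \dot x$. The same holds
  for $r \res D$, so we may assume $F_r \subseteq D$. Extend the function
  $r \cup q$ to $(F_r \cup F_q) \times n_r$ by giving it the value $1$ at
  $(i^*, k)$ and $0$ at all other new arguments. The result is a
  condition below both $r$ and $q$. It forces
  $k \in \dot x \cap \dot a_{i^*}$, a contradiction.

  For (\ref{item:gap}), suppose $p$ forces that the nice names
  $(\dot x_\beta)_{\beta < \lambda}$ are infinite and have pairwise
  finite intersections. Let $D_\beta$ be a countable set containing $F_p$
  and the coordinates mentioned in $\dot x_\beta$. By the $\Delta$-system
  lemma there is $Z \subseteq \lambda$ of size $(\mu^{\aleph_0})^+$ such
  that the sets $D_\beta$ for $\beta \in Z$ form a $\Delta$-system, with
  root $R$ say. The blocks of size at most $\mu$ contain at most $\mu$
  coordinates altogether. So we may assume that for $\beta \in Z$ the set
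  $D_\beta \setminus R$ meets only blocks of size greater than $\lambda$.

  List $D_\beta \setminus R$ without repetition as
  $(i^\beta_n)_{n < N_\beta}$, where $N_\beta \leq \omega$. Consider
  $N_\beta$, the sequence of blocks containing the $i^\beta_n$, and the
  result of replacing each $i^\beta_n$ by $n$ throughout $\dot x_\beta$.
  There are at most $\mu^{\aleph_0}$ possibilities for these data, so
  after shrinking $Z$ to a set of the same size they do not depend on
  $\beta \in Z$. Write $N$ for the common value of $N_\beta$. Since
  $\bigcup_{\beta < \lambda} D_\beta$ has size at most $\lambda$, we can
  choose distinct coordinates $(i_n)_{n < N}$ outside it, with $i_n$ in
  the block of $i^\beta_n$. For $\beta \in Z$, exchanging $i^\beta_n$
  with $i_n$ for all $n < N$ induces an automorphism $\pi_\beta$ of
  $\MM(\vec\kappa)$. It fixes $p$, and the name
  $\dot x := \pi_\beta(\dot x_\beta)$ does not depend on $\beta \in Z$.

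  Given any $\gamma < \lambda$, choose $\beta \in Z$ other than $\gamma$
  with $D_\beta \setminus R$ disjoint from $D_\gamma$. Then $\pi_\beta$
  fixes $\dot x_\gamma$. Applying it, we see that $p$ forces $\dot x$ to
  be infinite and $\dot x \cap \dot x_\gamma$ to be finite. So $p$ forces
  that the family is not maximal.
\end{proof}

We now return to $\zf$.

\begin{thm}
  \label{thm:definable}
  There is a formula $\varphi(x)$, without parameters, such that for
  every set of ordinals $X$ some narrow forcing makes $X$ the unique set
  satisfying $\varphi$.
\end{thm}

\begin{proof}
  Let $\spec$ be the set of ordinals $\alpha$ such that some mad family
  is in bijection with $c_{\alpha + 1}$. The formula $\varphi(x)$ says
  that $\spec$ has a greatest element of the form $\gamma + \gamma$, and
  that
  \begin{equation*}
    x = \{ \xi < \gamma \;|\; \gamma + \xi \in \spec \}.
  \end{equation*}
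  The map $\gamma \mapsto \gamma + \gamma$ is injective, so at most one
  set satisfies $\varphi$.

  Given $X$, let $\gamma \geq \theta$ be least with
  $X \subseteq \gamma$, and put
  \begin{align*}
    J &:= \{ \gamma + \xi \;|\; \xi \in X \} \cup \{ \gamma + \gamma \} &
    \vec\kappa &:= (c_{j + 1})_{j \in J}.
  \end{align*}
  Let $A_0$ be a set of ordinals coding $\vec\kappa$. The forcing
  $P := \MM(\vec\kappa)$ is computed correctly in any inner model
  containing $A_0$, and so it is well orderable. Any antichain of $P$
  lies in some $L[A]$ containing $A_0$, where it is countable by lemma
  \ref{lem:mad}. Hence $P$ is narrow, and it does not change the
  cardinals $c_\alpha$. Let $G$ be $P$-generic. It remains to show that
  for $\alpha \geq \gamma$ we have $\alpha \in \spec^{V[G]}$ if and only
  if $\alpha \in J$.

  Suppose $\alpha \in J$. By proposition \ref{prop:capture}, any infinite
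  real in $V[G]$ belongs to some $L[A][G]$ with $A_0 \in L[A]$. Applying
  part (\ref{item:mad}) of lemma \ref{lem:mad} in $L[A]$, we see that it
  has infinite intersection with some $a_i$ for $i \in I_\alpha$. So
  these $a_i$ form a mad family in $V[G]$, in bijection with
  $c_{\alpha + 1}$.

  Suppose $\alpha \geq \gamma$ and $\alpha \notin J$. Put
  $\mu := c_\alpha$ and $\lambda := c_{\alpha + 1}$, and assume that
  $z \in V[G]$ is a bijection from $\lambda$ to a mad family. Choose $A$
  for $z$ as in proposition \ref{prop:capture}, and note that the family
  is also mad in $L[A][G]$. We check the hypotheses of part
  (\ref{item:gap}) of lemma \ref{lem:mad} in $L[A]$. For $j \in J$ we
  have $\kappa_j \leq \mu$ if $j < \alpha$, and $\kappa_j > \lambda$ if
  $j > \alpha$. We have $|J| \leq \mu$, because
  $J \subseteq \gamma + \gamma + 1$ and $\gamma \leq \mu$. Finally, if
  $\lambda \leq \mu^{\aleph_0}$ held in $L[A]$, then in $V$ there would
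  be an injection from $s(\mu)$ to $\mu^\omega$. This is excluded by
  lemma \ref{lem:sbound}, as $\mu \geq \theta$. So $L[A][G]$ has no mad
  family of cardinality $\lambda$, a contradiction.
\end{proof}

In particular, any real can be read off from the theory of an extension
that has the same cardinals and cofinalities. If we allow cardinals to be
collapsed, then we can drop the restriction to sets of ordinals.

\begin{cor}
  \label{cor:anyset}
  There is a formula $\psi(x)$, without parameters, such that for every
  set $Y$ some forcing makes $Y$ the unique set satisfying $\psi$.
\end{cor}

\begin{proof}
  First use finite conditions to add a surjection $g$ from $\omega$ to
  the transitive closure of $\{Y\}$, with $g(0) = Y$. Put
  $X := \{ 2^k 3^n \;|\; g(k) \in g(n) \}$. By $\in$-induction, $g$ is
  the only function on $\omega$ with
  $g(n) = \{ g(k) \;|\; 2^k 3^n \in X \}$ for all $n$. Now apply theorem
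  \ref{thm:definable} to $X$ in $V[g]$. The formula $\psi(x)$ says that
  $x$ is the value at $0$ of the function obtained in this way from the
  set satisfying $\varphi$.
\end{proof}

\section{The modal logic of forcing without choice}
\label{sec:modal}

Read $\Box \varphi$ as ``every forcing forces $\varphi$.'' A formula of
propositional modal logic is \emph{valid over} a model $W$ if all of its
substitution instances by sentences of set theory are true in $W$.
Hamkins and L\"owe \cite{HL08} showed that over a model of $\zfc$ the
valid formulas lie between the modal logics $\mathsf{S4.2}$ and
$\mathsf{S5}$, and that both bounds are attained. Duncan
\cite[Question 4]{Dun26} asked what happens over models of $\zf$ where
choice cannot be forced, and pointed out that it was unclear whether any
of them has an independent system of buttons and switches. We use the
following criterion. Its proof is an argument about finite Kripke frames
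and does not need choice in $W$.

\begin{prop}[\cite{HL08, HLL15}]
  \label{prop:modal}
  Suppose that $(\tau_k)_{k < \omega}$ are sentences (\emph{switches})
  such that, over any forcing extension of $W$, we can force any finitely
  many of them to take prescribed truth values. Then every formula valid
  over $W$ belongs to $\mathsf{S5}$.

  Suppose further that $(\chi_n)_{n < \omega}$ are sentences
  (\emph{buttons}) that are false in $W$ and, once true, remain true in
  forcing extensions. Suppose that we can always set the switches as
  above while making any given finite set of buttons true and leaving the
  other buttons unchanged. Then every formula valid over $W$ belongs to
  $\mathsf{S4.2}$.
\end{prop}

We take our buttons from \cite{HL08}. Working in $L$, let
$(S_n)_{n < \omega}$ be the least sequence of pairwise disjoint
stationary sets of countable limit ordinals. Let $\chi_n$ say that some
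closed unbounded subset of $\omega_1^L$ is disjoint from $S_n$. To make
$\chi_n$ true without choice we use a version of Baumgartner's forcing
with finite conditions (see \cite{AS83}).

\begin{lemma}
  \label{lem:buttons}
  The forcings $\CC^\kappa$ do not change the truth value of any
  $\chi_l$. For each $n$ there is a forcing that makes $\chi_n$ true and
  does not change the truth value of $\chi_l$ for $l \neq n$.
\end{lemma}

\begin{proof}
  A condition in $Q_n$ consists of finitely many points of
  $\omega_1^L \setminus S_n$ and finitely many intervals $(\xi, \eta]$,
  with $\xi < \eta < \omega_1^L$, that contain none of these points. We
  extend a condition by adding points and intervals. By density the
  generic set of points is unbounded, and each limit ordinal below
  $\omega_1^L$ that is not in it lies in one of the generic intervals. So
  it is also closed, and $Q_n \Vdash \chi_n$.

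  Suppose $\chi_l$ is false. Then $\omega_1^L$ is uncountable, as
  otherwise a cofinal set of successor ordinals of order type $\omega$
  would witness $\chi_l$. So in every $L[A]$ we have
  $\omega_1 = \omega_1^L$ and $S_l$ is stationary. Both $\CC^\kappa$ and
  $Q_n$ belong to $L$. By proposition \ref{prop:capture} it is therefore
  enough to show, under these assumptions and $\zfc$, that they keep
  $S_l$ stationary. For $\CC^\kappa$ this follows from the countable
  chain condition.

  Let $l \neq n$ and suppose $p \in Q_n$ forces $\dot E$ to be closed and
  unbounded. Take a countable elementary submodel $M$ of a large
  $H_\lambda$, containing $Q_n$, $p$ and $\dot E$, such that
  $\delta := M \cap \omega_1$ lies in $S_l$. Adding the point $\delta$ to
  $p$ gives a condition $q$. If $r \leq q$, then each interval of $r$
  lies wholly below or wholly above $\delta$. So the part of $r$ below
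  $\delta$ is a condition in $M$, and each of its extensions in $M$ is
  compatible with $r$. By elementarity, these extensions force
  arbitrarily large ordinals below $\delta$ into $\dot E$. Hence $q$
  forces $\dot E$ to be unbounded in $\delta$, and so
  $q \Vdash \delta \in \dot E \cap S_l$.
\end{proof}

\begin{thm}
  Over any model $W$ of $\zf$ the valid formulas include $\mathsf{S4.2}$
  and are included in $\mathsf{S5}$. If each $\chi_n$ is false in $W$,
  then they are exactly $\mathsf{S4.2}$.
\end{thm}

\begin{proof}
  The validity of $\mathsf{S4.2}$ follows as in \cite{HL08} from trivial
  forcing, two step iterations and the product lemma, all of which are
  available in $\zf$.

  Write $\rho = \delta + n$ with $\delta$ zero or a limit and
  $n < \omega$, and let $\tau_k$ say that the $k$th binary digit of $n$
  is $1$. By theorem \ref{thm:main}, over any model of $\zf$ we can give
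  finitely many $\tau_k$ prescribed values by forcing with some
  $\CC^\kappa$. If we also wish to make finitely many buttons true, we
  first force with the corresponding $Q_n$ in turn. By lemma
  \ref{lem:buttons} no other button is affected. Both upper bounds now
  follow from proposition \ref{prop:modal}.
\end{proof}

\begin{example}
  The Bristol model \cite{Kar18} is a model of $\zf$ that lies between
  $L$ and an extension of $L$ by one Cohen real, and choice cannot be
  forced over it. Each $S_n$ is stationary in the Cohen extension, so
  each $\chi_n$ is false in the Bristol model. Hence it has an
  independent system of buttons and switches, and its modal logic of
  forcing is $\mathsf{S4.2}$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

Over any model of $\zf$, the theory of a Cohen, random or Hechler
extension depends on the number of reals added. The arguments of
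\cite{IS} detect this number by means of an uncountable regular cardinal,
or by means of special features of Gitik's model. Neither is needed once
names are coded by functions on $\omega_1$, because sparse sequences of
such functions give a scale that is shared by the ground model and all of
its narrow extensions.

\subsection{Scope and limitations of the argument}

The failure of absoluteness already occurs in third order arithmetic. In
the extensions of theorem \ref{thm:main}, $\rho$ is the largest $\alpha$
for which some well ordering of a set of reals has order type $c_\alpha$.
The statement that an ordinal $\lambda$ has the form $c_\alpha$, with
$\alpha$ of a given parity, only quantifies over relations on $\lambda$.
So the parity of $\rho$ can be expressed using quantifiers over sets of
reals. We cannot expect to lower this to second order arithmetic. By a
theorem of Woodin (see \cite{Lar04}), under $\zfc$ with a proper class of
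Woodin cardinals no forcing changes that theory.

On the other hand, theorem \ref{thm:invariant} depends on narrowness, and
so we learn nothing about classes of collapsing forcings. For the same
reason we asked for the linking functions to be given as part of an
iteration. When $\omega_1$ is singular, even a finite support iteration
of countable forcings can collapse it \cite[Section 3.1]{IS}.

\subsection{Further open problems}

The first step in corollary \ref{cor:anyset} makes the given set
countable. It is natural to ask whether this can be avoided.

\begin{openprob}
  Does $\zf$ prove that every set is ordinal definable in some extension
  by a narrow forcing?
\end{openprob}

Our switches work over every model of $\zf$, but our buttons rely on
stationary sets, and these are of no use when all cardinals have
countable cofinality.

\begin{openprob}
  Suppose that we allow arbitrary parameters in substitution instances.
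  Is the modal logic of forcing then exactly $\mathsf{S4.2}$ over every
  model of $\zf$, and in particular over Gitik's model?
\end{openprob}

\end{document}
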